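\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\bcplx}{\operatorname{bCh}}
\newcommand{\tcplx}{\operatorname{tCh}}
\newcommand{\tot}{\operatorname{Tot}}
\newcommand{\htot}{\widehat{\operatorname{Tot}}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inj}{\text{-inj}}
\newcommand{\cof}{\text{-cof}}

\begin{document}

\title{Homotopy theory of bicomplexes with prescribed support}
\author{Claude}
\date{Autonomous unpublished manuscript}

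\begin{abstract}
We determine all regions $\Omega\subseteq\Z^2$ such that the bicomplexes supported on $\Omega$ carry a model structure whose weak equivalences are detected by totalisation, or by the $E^r$-term of the spectral sequence for a given $1\le r<\infty$. The answers are combinatorial and depend neither on the ground ring nor on $r$. For twisted complexes, an $E^r$-model structure exists on every region, and we again classify the regions with a total model structure. On the right half-plane we obtain, for every $r$, proper monoidal model structures on bicomplexes and twisted complexes, and a strong monoidal Quillen equivalence between them.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Most bicomplexes occupy only part of the plane. A Cartan--Eilenberg resolution lives in a half-plane, the bicomplex of a bisimplicial module in a quadrant, and the Dolbeault bicomplex of a complex manifold in a square. Such a restriction matters for homotopy theory, because the cells needed to build resolutions may not fit into the given region.

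\bigskip
There are two standard kinds of weak equivalence. A \emph{total equivalence} induces a quasi-isomorphism of total complexes, and an \emph{$E^r$-equivalence} induces an isomorphism on the $r$-th term of the spectral sequence of the column filtration. On the right half-plane, Muro and Roitzheim \cite{MR} constructed model structures on bicomplexes for total equivalences and for $E^2$-equivalences, and on twisted complexes for total equivalences. On the whole plane, Cirici, Egas Santander, Livernet and Whitehouse \cite{CELW} treated bicomplexes for every $r$. Fu, Guan, Livernet and Whitehouse \cite{FGLW} extended this to twisted complexes, transferred the resulting structures to the left half-plane, and also considered a horizontal half-plane. (Their $E_r$-quasi-isomorphisms are our $E^{r+1}$-equivalences.) Brotherston proved that the structures of \cite{CELW} on filtered complexes are monoidal \cite{Bro1} and Quillen equivalent to those on bicomplexes \cite{Bro2}. Both spectral sequences on the whole plane are handled simultaneously in \cite{CLW,Hu}.

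\bigskip
Here we settle the existence question for every subset $\Omega\subseteq\Z^2$, over any non-zero commutative ring. Two neighbours $(p-1,q+1)$ and $(p,q)$ in $\Omega$ are \emph{linked} if $\Omega$ contains at least one of $(p,q+1)$ and $(p-1,q)$. The link is \emph{upper} if $\Omega$ contains only the first of these, and \emph{lower} if it contains only the second. Links join the points of $\Omega$ into \emph{chains} along the antidiagonals. We prove the following.
\begin{itemize}
\item Bicomplexes on $\Omega$ have a model structure for total equivalences if and only if no chain contains both an upper and a lower link, and no chain contains infinitely many lower links (Theorem \ref{btotal}).
\item For each $1\le r<\infty$, they have a model structure for $E^r$-equivalences if and only if no chain contains a lower link to the left of an upper link (Theorem \ref{bEr}).
\item Twisted complexes on $\Omega$ have a model structure for $E^r$-equivalences for all $\Omega$ and all $1\le r<\infty$ (Theorem \ref{tEr}). Whenever their total complexes are defined, Theorem \ref{ttotal} decides whether there is one for total equivalences.
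\end{itemize}
The positive statements produce combinatorial model structures, and the negative ones exclude arbitrary model structures. A product of two intervals has no upper or lower links, so all quadrants, strips, rectangles and half-planes with sides parallel to the axes have all these model structures on bicomplexes. The bicomplexes of shape
\[
\begin{matrix}
\bullet&&&&\\
\downarrow&&&&\\
\bullet&\leftarrow&\bullet&\leftarrow&\bullet\\
&&&&\downarrow\\
&&&&\bullet
\end{matrix}
\]
have none of them.

\bigskip
We then return to the right half-plane, where the Cartan--Eilenberg model structure of \cite{MR} is proper and monoidal. We obtain model structures with these properties for every $r$, on bicomplexes and on twisted complexes, and show that the inclusion is a strong monoidal Quillen equivalence (Theorem \ref{monoidal} and Proposition \ref{equivalence}). Twisted complexes require more cofibrations than one might expect, see Remark \ref{correction}. We do not consider the $E^\infty$-term, nor tensor products on other regions.

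\bigskip
Section \ref{sec:filtered} collects lifting criteria for filtered complexes. Section \ref{sec:regions} introduces the categories supported on a region and the obstruction behind all our negative results. Bicomplexes are treated in Sections \ref{sec:total} and \ref{sec:Er}, twisted complexes in Section \ref{sec:twisted}, and tensor products in Section \ref{sec:monoidal}.

\section{Filtered complexes}\label{sec:filtered}

We fix a non-zero commutative ring $k$ and an integer $r\ge1$, and put $s=r-1$. Differentials have degree $-1$. The bidegree $(p,n-p)$, which has \emph{column} $p$ and \emph{total degree} $n$, is denoted by $[p,n]$. A \emph{region} is a subset $\Omega\subseteq\Z^2$, its elements are called \emph{spots}, and $\Omega_n=\{p\mid [p,n]\in\Omega\}$.

A \emph{filtered complex} is a chain complex $A$ with an increasing exhaustive filtration by subcomplexes such that $A=\lim A/F_pA$. It is \emph{supported on} $\Omega$ if $\gr_pA_n=0$ for $[p,n]\notin\Omega$. We write $Z_{p,n}(A)$ for the cycles in $F_pA_n$, and
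\[
Z^t_{p,n}(A)=\{x\in F_pA_n\mid dx\in F_{p-t}A\},\qquad
E^r_{[p,n]}(A)=\frac{Z^r_{p,n}}{Z^s_{p-1,n}+dZ^s_{p+s,n+1}}.
\]
Deligne's iterated d\'ecalage \cite{Deligne} consists of the subcomplexes $\Dec_wA\subseteq A$, $w\in\Z$, given in degree $n$ by $Z^s_{w+sn,n}(A)$. For $p=w+sn$ we have
\[
H_n(\Dec_wA)=Z_{p,n}/dZ^s_{p+s,n+1},\qquad
H_n(\Dec_wA/\Dec_{w-1}A)=E^r_{[p,n]}(A).
\]

\begin{lemma}\label{dec}
A filtered map $f\colon A\to B$ is an $E^r$-equivalence if and only if each $\Dec_wf$ is a quasi-isomorphism. In that case $f$ is a quasi-isomorphism, and every $y\in Z_{p,n}(B)$ can be written as
\begin{equation}\label{write}
y=fx+dc,\qquad x\in Z_{p,n}(A),\quad c\in Z^s_{p+s,n+1}(B).
\end{equation}
\end{lemma}

\begin{proof}
The five lemma gives the ``if'' part. It also shows that an $E^r$-equivalence is a quasi-isomorphism on $\Dec_w/\Dec_{w'}$ for $w'<w$. In degree $n$, $\Dec_{w'}$ lies between $F_{w'+s(n-1)}$ and $F_{w'+sn}$. Hence $\Dec_w=\lim_{w'}\Dec_w/\Dec_{w'}$, and the Milnor sequence gives the ``only if'' part. The rest follows from $A=\bigcup_w\Dec_wA$ and the formula for $H_n(\Dec_w)$.
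\end{proof}

The \emph{sphere} $S_{p,n}$ is $k$ in degree $n$ and filtration $p$. For $t\ge0$, the \emph{disc} $D^t_{p,n}$ is free on $x$, of degree $n$ and filtration $p$, and $dx$, of filtration $p-t$. They represent $Z_{p,n}$ and $Z^t_{p,n}$, compare \cite{CELW}. The \emph{cells} are the inclusions
\[
\text{(a) } 0\to D^t_{p,n}\quad(0\le t\le s),\qquad
\text{(b) } 0\to S_{p,n},\qquad
\text{(c) } S_{p,n}\to D^s_{p+s,n+1}.
\]
A filtered map is \emph{$r$-injective} if it has the right lifting property (RLP) with respect to all cells. Taking $t=0$, we see that such a map is surjective on each $F_p$.

\begin{lemma}\label{lifting}
Let $f\colon A\to B$ be a filtered map.
\begin{enumerate}
\item If $f$ has the RLP for the cells \textup{(b)} and \textup{(c)}, it is an $E^r$-equivalence.
\item Suppose that $f$ is an $E^r$-equivalence and $Z_{p,n}(B)=fZ_{p,n}(A)+Z_{p-1,n}(B)$ for all $p,n$. Then $f$ has the RLP for \textup{(b)} and \textup{(c)}, and is surjective on all $Z^s_{p,n}$.
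\item Suppose that $f$ is an $E^r$-equivalence, that $B$ is supported on $\Omega$, and that $f$ has the RLP for those cells \textup{(a)} which are supported on $\Omega$. Then $f$ is $r$-injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cells (b) and (c) give surjectivity and injectivity on $H_*(\Dec_w)$, respectively.

(2) By successive approximation and completeness, $f$ is surjective on $Z_{p,n}$. Thus $\Dec_wf$ is a quasi-isomorphism which is surjective on cycles. Such a map is surjective, hence a trivial fibration of chain complexes, and this gives all the claims.

(3) We check the hypothesis of (2). Let $y\in Z_{p,n}(B)$, where we may assume $[p,n]\in\Omega$, and write it as in \eqref{write}. If $c\in F_{p-1}$, we are done. Otherwise let $t$ be minimal with $c\in F_{p+t}$. Then $0\le t\le s$ and $D^t_{p+t,n+1}$ is supported on $\Omega$. So $c=fc'$ with $dc'\in F_p$, and $y=f(x+dc')$.

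It remains to lift $0\ne y\in Z^t_{p,n}(B)$ for $t\le s$. Let $p'$ be minimal with $y\in F_{p'}$. If $dy\in F_{p'-s}$, then $y$ lifts to $Z^s_{p',n}(A)$ by (2). Otherwise let $p''$ be minimal with $dy\in F_{p''}$. Then $D^{p'-p''}_{p',n}$ is a cell supported on $\Omega$, so $y$ lifts to $Z^{p'-p''}_{p',n}(A)$. In both cases the lift lies in $Z^t_{p,n}(A)$.
\end{proof}

We use the following recognition principles. Let $\cA$ be locally presentable, let $\cW$ be the class of maps inverted by a functor to graded modules which preserves filtered colimits, and let $I$ be a set of maps with $I\inj\subseteq\cW$. Call a map \emph{anodyne} if all its pushouts lie in $\cW$. Anodyne maps are closed under pushouts, retracts and transfinite composition.

\begin{lemma}\label{recognition}
Each of the following conditions implies that $\cA$ has a combinatorial model structure with weak equivalences $\cW$ and cofibrations $I\cof$.
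\begin{enumerate}
\item There is a set $J\subseteq I$ of anodyne maps with $J\inj\cap\cW\subseteq I\inj$. In this case the fibrations are $J\inj$.
\item Every map in $I\cof\cap\cW$ is anodyne.
\item For every lifting problem of a map in $I$ against some $f\colon X\to Y$ in $\cW$, there is a factorisation $X\to X'\to Y$ of $f$, with $X\to X'$ anodyne, such that the induced problem against $X'\to Y$ has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 2.1.19]{Hovey}, and (2) is Smith's theorem \cite[Theorem 1.7, Propositions 1.15 and 1.18]{Beke}. In (3) the map $X'\to Y$ is again in $\cW$. Iterating transfinitely, as in the small object argument, we factor any $f\in\cW$ as an anodyne map followed by a map in $I\inj$. The retract argument now gives (2).
\end{proof}

\section{Bicomplexes and twisted complexes on a region}\label{sec:regions}

\begin{definition}
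A \emph{twisted complex} is a $\Z^2$-graded module $X$ with maps
\[d_i\colon X_{[p,n]}\to X_{[p-i,n-1]},\qquad i\ge0,\]
such that $\sum_{i+j=l}d_id_j=0$ for all $l$. It is a \emph{bicomplex} if $d_i=0$ for $i\ge2$, and we then write $d_v=d_0$ and $d_h=d_1$. Morphisms preserve bidegrees and commute with all $d_i$. We denote by $\bcplx_\Omega\subseteq\tcplx_\Omega$ the categories of bicomplexes and twisted complexes which vanish outside $\Omega$.
\end{definition}

Let $\cA$ be either category. It is a category of modules over a small $k$-linear category, so it is abelian and locally presentable, with pointwise limits and colimits. Evaluation at a spot $[p,n]$ is represented by a free object $P_{p,n}$.

Each $X\in\cA$ gives a filtered complex $\htot X$, the union of the subcomplexes
\[F_p\htot_nX=\prod_{j\le p}X_{[j,n]},\qquad d=\sum_{i\ge0}d_i.\]
Conversely, any filtered differential on this graded module comes from a unique twisted complex structure, since filtered maps are continuous. In particular, spheres and discs can be viewed as twisted complexes. We write $x_p$ for the component of $x$ in column $p$, and $x_\Sigma$, $x_{<p}$, etc.\ for its projections to sets of columns.

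The spectral sequence of $X$ is that of $\htot X$. Each $E^r_{[p,n]}$ is computed from finitely many spots, so it preserves filtered colimits. The elements of finite support form the \emph{total complex} $\tot X$, provided that $d$ preserves them, as it always does for bicomplexes. The functors $F_p\htot$ and $\tot$ are exact.

If $A$ is a sphere or a disc, then $X\mapsto\operatorname{Hom}(A,\htot X)$ is a kernel of a map between products of evaluations. It is therefore represented by an object $LA\in\cA$. In the same way, all modules of elements or of cycles with prescribed support that occur below are representable.

\begin{definition}
We call $(p,n)$ a \emph{link} if $p-1,p\in\Omega_n$ and $\Omega$ contains at least one of its \emph{top} $[p,n+1]$ and its \emph{bottom} $[p-1,n-1]$. We say that the link \emph{has} whichever of these lie in $\Omega$. It is \emph{upper} if it has no bottom, and \emph{lower} if it has no top. A \emph{chain} of degree $n$ is a maximal interval $K\subseteq\Omega_n$ whose consecutive elements are joined by links. We put $K^+=\{p\in\Omega_{n+1}\mid p\in K\text{ or }p-1\in K\}$.
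\end{definition}

\begin{remark}\label{splitting}
The following facts about degree $n$ in a bicomplex on $\Omega$ are immediate. Projection to a chain $K$ preserves cycles, and $(dw)_K=d(w_{K^+})$. The projections $x\mapsto x_{<p}$ and $x\mapsto x_{\ge p}$ preserve cycles if $(p,n)$ is an upper link, and they preserve boundaries if it is a lower link.

The free bicomplex $P_{p,n+1}$ on a generator $u$ has one of five shapes. It is a \emph{square} if $(p,n)$ is a link with a bottom, and a \emph{hook}, with basis $u,d_vu,d_hu$, if $(p,n)$ is an upper link. Otherwise it is a \emph{vertical segment}, a \emph{horizontal segment} or a \emph{dot}, according to whether $\Omega_n$ contains $p$, $p-1$ or neither.
\end{remark}

We now set up the obstruction. Let $\cW$ be the class of $E^r$-equivalences or that of total equivalences, and let $H$ be $H_n\htot$ or $H_n\tot$, respectively. By Lemma \ref{dec}, $H$ is defined on $\cA[\cW^{-1}]$. For $a,b\in\Omega_n$, write $b\rightsquigarrow a$ if some morphism $S_{b,n}\to S_{a,n}$ in $\cA[\cW^{-1}]$ induces an isomorphism on $H$. This relation is transitive.

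\begin{lemma}\label{connect}
Let $a<b$ in $\Omega_n$.
\begin{enumerate}
\item In $\tcplx_\Omega$ with total equivalences, $a\rightsquigarrow b\rightsquigarrow a$ if $\Omega_{n-1}$ has an element $c\le a$ or $\Omega_{n+1}$ has an element $c\ge b$.
\item In $\bcplx_\Omega$, if $a=b-1$ and $(b,n)$ is a link, then $b\rightsquigarrow a$ for either choice of $\cW$, and also $a\rightsquigarrow b$ for total equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c\le a$ lies in $\Omega_{n-1}$, let $\Lambda$ have basis $x_a,x_b,y$ at $[a,n],[b,n],[c,n-1]$, with $dx_b=y=-dx_a$. The projections $S_{a,n}\leftarrow\Lambda\to S_{b,n}$ are total equivalences. If $c\ge b$ lies in $\Omega_{n+1}$, let $V$ have basis $x_a,x_b,u$ at $[a,n],[b,n],[c,n+1]$, with $du=x_a+x_b$. The inclusions $S_{a,n}\to V\leftarrow S_{b,n}$ are total equivalences. In (2) we use $\Lambda$ with $c=a$ or $V$ with $c=b$. These are bicomplexes, and $\Lambda\to S_{b,n}$ and $S_{a,n}\to V$ are $E^1$-equivalences.
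\end{proof}

\begin{lemma}\label{obstruction}
Suppose that $\cA$ has a model structure with weak equivalences $\cW$. Let $Q\to S_{b,n}$ be a cofibrant replacement, and let $z$ be a cycle of $Q$ mapping to $1$, of finite support in the total case. Let $\Sigma$ be a set of columns such that $x\mapsto x_\Sigma$ preserves boundaries of degree $n$ in all objects. If $b\rightsquigarrow a$ for some $a\in\Sigma$, then $z_\Sigma\ne0$.
\end{lemma}

\begin{proof}
Let $S_{a,n}\to R$ be a fibrant replacement and $e$ the image of $1$. The morphism witnessing $b\rightsquigarrow a$ is represented by a map $g\colon Q\to R$. The class of $gz$ generates $H(R)$, so $e-\lambda gz$ is a boundary for some $\lambda\in k$. If $z_\Sigma=0$, then projecting to $\Sigma$ shows that $e$ is a boundary. But $e$ generates $H(R)\cong k\ne0$.
\end{proof}

\section{The total model structure on bicomplexes}\label{sec:total}

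Let $\cW$ be the class of total equivalences in $\bcplx_\Omega$. Let $J_{\tot}$ consist of the maps $0\to P_{p,n}$ for which $P_{p,n}$ is a square or a segment, together with the inclusions
\[\langle d_vu\rangle\hookrightarrow P_{p,n+1},\qquad \langle d_hu\rangle\hookrightarrow P_{p,n+1}\]
for each link $(p,n)$ which has a top. The two sources represent the vertical cycles at $[p,n]$ and the horizontal cycles at $[p-1,n]$. For squares, these are the boundary inclusions of \cite{MR}.

\begin{theorem}\label{btotal}
The category $\bcplx_\Omega$ has a model structure whose weak equivalences are the total equivalences if and only if
\begin{itemize}
\item no chain contains both an upper and a lower link, and
\item no chain contains infinitely many lower links.
\end{itemize}
In that case there is a combinatorial one with generating trivial cofibrations $J_{\tot}$.
\end{theorem}

\begin{proof}
Suppose that a model structure exists, and let $K$ be a chain of degree $n$. Any two elements of $K$ are related by $\rightsquigarrow$, by Lemma \ref{connect}. Let $(a,n)$ be a lower link of $K$. By Remark \ref{splitting} and Lemma \ref{obstruction}, for $b\in K$, a cycle $z$ as in that lemma must have non-zero components on both sides of this link. As $z$ has finite support, $K$ has only finitely many lower links. If $K$ also had an upper link, we could choose $b$ on the side of it which does not contain the link $(a,n)$, and replace $z$ by its projection to that side. This is still a cycle mapping to $1$, and it lies on one side of $(a,n)$, a contradiction.

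\bigskip
Now assume the two conditions. For a chain $K$ of degree $n$, call a pair of integers $a<b$ \emph{wide} if for each $i\in K^+$ the following hold:
\begin{itemize}
\item if $i>b$, then $i-1\in K^+$ and $(i,n+1)$ is a link with a top;
\item if $i\le a$, then $i+1\in K^+$ and $(i+1,n+1)$ is a link with a top.
\end{itemize}
All pairs $a\ll0\ll b$ are wide. Indeed, the first condition is vacuous for large $b$ if $K$ is bounded above. Otherwise, for large $i$, the link $(i,n)$ has a top. So, for large $i$, $i\in K^+$ and $(i,n+1)$ is a link, with bottom $[i-1,n]$. These links lie in a single chain, hence almost all of them have tops. The second condition is symmetric.

For each chain $K$ and wide pair $a<b$, consider the map of bicomplexes representing the differential from elements of degree $n+1$ supported in the columns $i\in K^+$, $a<i\le b$, to cycles supported in the columns $i\in K$, $a\le i\le b$. Let $I$ consist of these maps, all $0\to P_{p,n}$, and $J_{\tot}$. A map in $I\inj$ is surjective, and its kernel is acyclic by Remark \ref{splitting}. So $I\inj\subseteq\cW$. The maps in $J_{\tot}$ are injective with acyclic cokernel, hence anodyne. By Lemma \ref{recognition}(1), it remains to show that any $f\colon X\to Y$ in $J_{\tot}\inj\cap\cW$ lies in $I\inj$.

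\bigskip
We first prove that $f$ is surjective. This is given at the spots whose free object is a square or a segment. Let $(p,n)$ be an upper link in a chain $K$, so that all links of $K$ have tops, and let $y\in Y_{[p,n+1]}$. Since $d_hy$ is a cycle,
\[d_hy=fz+dw\]
for a cycle $z$ supported in $K$ and some $w$ supported in $K^+$. By descending induction on $i\ge p$, we find lifts $w'_i$ of $w_i$ with
\[d_vw'_i=-z_i-d_hw'_{i+1}.\]
Take $w_i'=0$ for large $i$ and for $i\notin K^+$. For $i\in K^+\setminus K$, the free object $P_{i,n+1}$ is a horizontal segment, so $w_i$ lifts, and the equation is trivial. For $i\in K$, the right-hand side is a vertical cycle, because its vertical differential is $-d_vz_i-d_hz_{i+1}=0$. It maps to $d_vw_i$, so $w'_i$ exists by the RLP for $\langle d_vu\rangle\to P_{i,n+1}$. Thus $w_p$ lifts. The same argument with $d_h$ and $d_v$ interchanged, applied to $-d_vy=fz+d(w-y)$, shows that $w_p-y$ lifts. Hence $y$ lifts.

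Finally, if $P_{p,n}$ is a dot, then $y\in Y_{[p,n]}$ is a cycle, so $y=fz+dw$. Each component of $w$ either has zero differential or lifts by the previous cases. So $y$ lifts too.

\bigskip
The kernel $N$ of $f$ is therefore acyclic, and $N\to0$ is in $J_{\tot}\inj$. Consider a lifting problem $dc=fz$ for a wide pair $a<b$ of $K$. Lift $c$ to an element $x$ with the same support. Then $z-dx=du$ for some $u\in\tot N$ supported in $K^+$, and $du$ lies in the columns from $a$ to $b$. If the largest column $i$ of $u$ exceeds $b$, then $d_vu_i=0$. By wideness $u_i=d_vw$ in $N$, and replacing $u$ by $u-dw$ lowers $i$. Similarly, if the smallest column $i$ satisfies $i\le a$, then $d_hu_i=0$, so $u_i=d_hw$, and we can raise $i$. After finitely many steps $u$ is supported in the columns $a<i\le b$, and $x+u$ solves the problem.
\end{proof}

\section{The $E^r$-model structures on bicomplexes}\label{sec:Er}

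Now let $\cW$ be the class of $E^r$-equivalences. For $t\ge1$, the \emph{zigzag} $M^t_{p,n}$ of \cite{CELW} is the bicomplex with basis $c_i$ at $[i,n+1]$ and $d_hc_i$, for $p<i\le p+t$, where
\[d_vc_i=-d_hc_{i+1}\quad(i<p+t),\qquad d_vc_{p+t}=0.\]
Its $E^1$-term consists of two copies of $k$, which cancel under $d^t$. So $E^r(M^t_{p,n})=0$ for $t\le s$.

Let $(p,n)$ be an upper link in a chain $K$, and put $m=\inf K\in\Z\cup\{-\infty\}$. Since $[p-1,n-1]\notin\Omega$, there is a natural map
\[\prod_{m<i\le p}X_{[i,n+1]}\longrightarrow\{z\in Z_{p-1,n}(\htot X)\mid z_{<m}=0\},\qquad u\mapsto(du)_{<p}.\]
We denote by $j_{p,n}$ the map of bicomplexes representing it. Let $J_r$ consist of
\begin{itemize}
\item the maps $0\to P_{p,n}$ for which $P_{p,n}$ is a square or a vertical segment,
\item the maps $0\to M^t_{p,n}$ with $1\le t\le s$ and $M^t_{p,n}$ supported on $\Omega$,
\item the maps $j_{p,n}$ for all upper links.
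\end{itemize}

\begin{theorem}\label{bEr}
The category $\bcplx_\Omega$ has a model structure whose weak equivalences are the $E^r$-equivalences if and only if no chain contains a lower link to the left of an upper link. In that case there is a combinatorial one with generating trivial cofibrations $J_r$.
\end{theorem}

\begin{proof}
Suppose that a model structure exists and that a chain contains a lower link $(a,n)$ and an upper link $(b,n)$ with $a<b$. Then $b\rightsquigarrow a-1$ by Lemma \ref{connect}. If $z$ is a cycle as in Lemma \ref{obstruction}, then so is $z_{\ge b}$. This contradicts that lemma for $\Sigma=\{i\mid i<a\}$.

\bigskip
Conversely, assume the condition. The first two kinds of maps in $J_r$ are anodyne, since their pushouts add a summand with $E^r=0$. Consider $j_{p,n}$. By hypothesis, both $[i,n]$ and $[i,n+1]$ lie in $\Omega$ for $m<i\le p$. The pushout of $j_{p,n}$ along a cycle $z$ of $X$ is obtained by adding to $X$ basis elements $u_i$ at $[i,n+1]$ and $v_i$ at $[i,n]$, for $m<i\le p$, with
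\begin{equation}\label{pushout}
d_vu_i=v_i,\qquad d_hu_i=z_{i-1}-v_{i-1},\qquad d_vv_i=0,\qquad d_hv_i=-d_vz_{i-1}.
\end{equation}
Here $v_m=0$ if $m$ is finite. The bicomplex identities follow from $dz=0$, and an extension of $f\colon X\to Y$ to this bicomplex is exactly an element $u$ with $(du)_{<p}=fz$. The quotient by $X$ is vertically acyclic, so the pushout is an $E^1$-equivalence. Thus $j_{p,n}$ is anodyne.

Let $I$ be the union of $J_r$ with the images under $L$ of the cells (b) and (c). Then $I\inj\subseteq\cW$ by Lemma \ref{lifting}(1). By Lemma \ref{recognition}(1), it suffices to check the hypothesis of Lemma \ref{lifting}(2) for any $f\colon X\to Y$ in $J_r\inj\cap\cW$.

\bigskip
First we improve \eqref{write}. We claim that every $y\in Z_{p,n}(\htot Y)$ has the form
\begin{equation}\label{better}
y=fx+dc,\qquad x\in Z_{p,n}(\htot X),\quad c\in F_p\htot Y.
\end{equation}
Start from \eqref{write}. The element $d(c_{>p})$ lies in $F_p$, so it equals $d_hc_{p+1}$. It is enough to lift it to a cycle in $F_p$, and we may assume that it is non-zero. Then $s\ge1$, and there is a largest $t$, $1\le t\le s$, such that $M^t_{p,n}$ is supported on $\Omega$. We have
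\[d_vc_{p+t}=-d_hc_{p+t+1}=0,\]
because either $t=s$, or one of $[p+t,n]$ and $[p+t+1,n+1]$ is not in $\Omega$. So $c_{p+1},\dots,c_{p+t}$ define a map $M^t_{p,n}\to Y$. It lifts to $X$, which proves the claim.

\bigskip
Next we show that $f$ is surjective at $[p,n+1]\in\Omega$ whenever $p\in\Omega_n$. The free object there is a square, a vertical segment or a hook, and only the last case needs an argument. Let $K$ and $m$ be as above, and let $y\in Y_{[p,n+1]}$. Applying \eqref{better} to the cycle $d_hy$ and projecting to $K$, we get $d_hy=fz+dc$, where the cycle $z$ and the element $c$ are supported in the columns $m\le i<p$. If $m$ is finite and $c_m\ne0$, then $P_{m,n+1}$ is a vertical segment. So $c_m$ lifts, and after changing $z$ we may assume $c_m=0$. Now $u=y-c$ satisfies $(du)_{<p}=fz$. It lifts by the RLP for $j_{p,n}$, hence so does $u_p=y$.

Finally, let $y\in Z_{p,n}(\htot Y)$. If $p\notin\Omega_n$, then $y\in F_{p-1}$. Otherwise write $y$ as in \eqref{better} and lift $c_p$ to $c'$. Then $y-f(x+dc')=d(c_{<p})$ lies in $F_{p-1}$, as required.
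\end{proof}

\begin{remark}
If $\Omega$ has no upper links, then all objects are fibrant in Theorem \ref{bEr}. Every half-plane $\alpha p+\beta q\ge\gamma$ satisfies the condition of that theorem, since it has no lower links for $\alpha+\beta\ge0$ and no upper links otherwise. The half-plane $p+q\le0$ has a chain with infinitely many lower links. It therefore has all the $E^r$-model structures but no total one. The five-point region in the introduction has a lower link directly to the left of an upper link.
\end{remark}

\section{Twisted complexes and their model structures}\label{sec:twisted}

For twisted complexes, factorisations can be built from filtered complexes and split into columns afterwards.

\begin{lemma}\label{resplit}
Let $f\colon X\to Y$ be a map in $\tcplx_\Omega$, and let
\[\htot X\xrightarrow{\ j\ }B\xrightarrow{\ g\ }\htot Y\]
be a factorisation of $\htot f$ through a filtered complex supported on $\Omega$. Suppose that $\gr j$ is injective with degreewise projective cokernel and that $\gr g$ is surjective. Then this factorisation is isomorphic to the image of a factorisation $X\to X'\to Y$ in $\tcplx_\Omega$.
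\end{lemma}

\begin{proof}
By completeness, $g$ is surjective on each $F_p$. Put $X'_{[p,n]}=\gr_pB_n=X_{[p,n]}\oplus C$ with $C$ projective, and lift the inclusion of $C$ to $\sigma\colon C\to F_pB_n$. The map $(g\sigma)_{<p}$ lifts through $g$ to $F_{p-1}B_n$. After subtracting such a lift from $\sigma$, we have $g\sigma(C)\subseteq Y_{[p,n]}$. Let $\sigma=j$ on $X_{[p,n]}$. These maps extend continuously to a filtered map of graded modules $\htot X'\to B$. It induces the identity on $\gr$, so it is a filtered isomorphism. Transporting the differential makes $X'$ a twisted complex. The maps corresponding to $j$ and $g$ preserve columns, so they are morphisms of twisted complexes.
\end{proof}

\begin{theorem}\label{tEr}
For every region $\Omega$, the category $\tcplx_\Omega$ has a combinatorial model structure such that
\begin{itemize}
\item the weak equivalences are the $E^r$-equivalences,
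\item $f$ is a trivial fibration if and only if $\htot f$ is $r$-injective.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ be the image of the set of cells under $L$. Then $I\inj\subseteq\cW$ by Lemma \ref{lifting}(1). Let $f\colon X\to Y$ be an $E^r$-equivalence. Let $N$ be the direct sum, in $\tcplx_\Omega$, of one copy of $D^t_{p,n}$ for each $0\le t\le s$, each such disc supported on $\Omega$, and each element of $Z^t_{p,n}(\htot Y)$. Then $E^r(N)=0$, and the tautological maps extend continuously to a filtered map
\[g\colon\htot X\oplus\htot N\longrightarrow\htot Y.\]
It is an $E^r$-equivalence, and it is $r$-injective by Lemma \ref{lifting}(3). Lemma \ref{resplit} gives a factorisation $X\to X'\to Y$ whose second map is in $I\inj$. As the functors $F_p\htot$ are exact, $\htot$ takes any pushout of $X\to X'$ to the inclusion of a direct summand with complement $\htot N$. So $X\to X'$ is anodyne, and Lemma \ref{recognition}(3) applies.
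\end{proof}

The differential preserves $\tot X$ for all $X\in\tcplx_\Omega$ exactly when
\begin{equation}\label{defined}
\Omega_n\text{ is bounded below whenever }\Omega_{n+1}\ne\emptyset.
\end{equation}
Call a spot $[p,n]$ a \emph{sink} if $\Omega_{n-1}$ has no element $\le p$, and a \emph{source} if $\Omega_{n+1}$ has no element $\ge p$. No differential can leave a sink or enter a source.

\begin{theorem}\label{ttotal}
Assume \eqref{defined}. The category $\tcplx_\Omega$ has a model structure whose weak equivalences are the total equivalences if and only if
\begin{enumerate}
\item no total degree contains a sink, a source, and a spot which is neither, and
\item each total degree contains only finitely many sources which are not sinks.
\end{enumerate}
In that case there is a combinatorial one.
\end{theorem}

\begin{proof}
Suppose that a model structure exists. If (1) fails in degree $n$, let $b$, $c$ and $a$ be the columns of a sink, of a spot which is neither, and of a source. Then $b<c<a$, and $b\rightsquigarrow c\rightsquigarrow a$ by Lemma \ref{connect}(1). If $z$ is a cycle as in Lemma \ref{obstruction}, then so is $z_b$. This contradicts that lemma for $\Sigma=\{a\}$. If (2) fails, any two of the infinitely many spots in question are related by $\rightsquigarrow$. Take one of them as $b$, and another outside the support of $z$ as $a$, to get the same contradiction.

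\bigskip
Now assume (1) and (2). A spot which is both a sink and a source splits off a factor $k\text{-mod}$ of $\tcplx_\Omega$ on which the weak equivalences are the isomorphisms. We give these factors the trivial model structure and delete the spots, which does not affect the other sinks and sources. Then every $\Omega_n$ is bounded below by \eqref{defined}, so $\tot=\htot$. By (2), if $\Omega_n$ is infinite, then so is $\Omega_{n+1}$.

Injections with acyclic cokernel are anodyne. We claim that any total equivalence $f\colon X\to Y$ is such an injection followed by a surjection. To see this, we enlarge $\tot X$ to a filtered complex over $\tot Y$, by adding two generators for each spot $[p,n]$ and each $y\in Y_{[p,n]}$.

If $[p,n]$ is not a sink, let $p-t$ be the largest element of $\Omega_{n-1}$ not exceeding $p$. Add a summand $D^t_{p,n}$ whose generator maps to $y$.

If $[p,n]$ is a sink, then $y$ is a cycle, so $y=fz+dw$ with $z$ a cycle. We may assume that $z$ has no components at sources. Indeed, if there is a source in degree $n$, then by (1) every spot of degree $n$ is a sink or a source. The projection of $z$ to the sinks is then a cycle, and it has the same image as $z$, because $y-dw$ has no components at sources. Hence there is an $m\in\Omega_{n+1}$ with $m\ge p$ and $z,w\in F_m$. Add a cycle $v$ at $[p,n]$ mapping to $y$, and a generator $e$ at $[m,n+1]$ mapping to $w$, with $de=v-z$.

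The quotient of the resulting complex by $\tot X$ is acyclic, and the map to $\tot Y$ is surjective on $\gr$. The claim follows from Lemma \ref{resplit}.

\bigskip
Let $I$ consist of all $0\to P_{p,n}$ and the maps $L(S_{b,n}\to D^0_{b,n+1})$. Here $b$ runs through $\Omega_{n+1}$ if this set is infinite, and through its upper bounds otherwise. Maps in $I\inj$ are surjective with acyclic kernel. We check Lemma \ref{recognition}(3). By the claim we may assume that $f$ is surjective, which deals with $0\to P_{p,n}$. Let $z\in Z_{b,n}(\tot X)$ and $c\in F_b\tot Y$ satisfy $dc=fz$. Lift $c$ to $x\in F_b$. Then $z-dx=du$ for some $u$ in the kernel of $f$. If $\Omega_{n+1}$ is finite, then $u\in F_b$ and $x+u$ is a solution. Otherwise choose $m\in\Omega_{n+2}$ with $m\ge b$ and $u\in F_m$. Add to $X$ generators $v$ at $[b,n+1]$ and $e$ at $[m,n+2]$, both mapping to zero in $Y$, with
\[dv=du,\qquad de=v-u.\]
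This extension is anodyne, and $x+v$ is a solution.
\end{proof}

In a product of two intervals, only the lower left corner can be a sink and only the upper right corner can be a source, so (1) and (2) hold. The region $\{(0,1),(1,1),(1,0),(1,-1),(2,-1)\}$ violates (1).

\section{Monoidal model structures on the right half-plane}\label{sec:monoidal}

Let $\Omega$ be the half-plane $p\ge0$, and let $\cA$ be $\bcplx=\bcplx_\Omega$ or $\tcplx=\tcplx_\Omega$. Here $\tot=\htot$. Both categories are closed symmetric monoidal \cite[Definitions 2.7 and 5.12]{MR}, with
\[d_i(x\otimes y)=d_ix\otimes y+(-1)^{|x|}x\otimes d_iy.\]

Let $\mathcal F$ be the locally presentable category of sequences $F_0\to F_1\to\cdots$ of chain complexes, with the convolution tensor product. The functor $\tot\colon\cA\to\mathcal F$ preserves colimits and is strong symmetric monoidal. In this section we only use the cells supported on $\Omega$, and we denote this set by $\mathcal I$. Between complexes supported on $\Omega$, the RLP for $\mathcal I$ is equivalent to $r$-injectivity, since each remaining cell gives either no condition or that of a cell (b). Define
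\[\cW=\{E^r\text{-equivalences}\},\qquad \cC=\{i\mid\tot(i)\in\mathcal I\cof\}.\]

\begin{theorem}\label{monoidal}
Each of $\bcplx$ and $\tcplx$ has a proper combinatorial model structure with weak equivalences $\cW$ and cofibrations $\cC$. It is monoidal, its tensor unit is cofibrant, and it satisfies the monoid axiom of \cite{SS}.
\end{theorem}

\begin{lemma}\label{factor}
Every map $f$ in $\cA$ factors
\begin{enumerate}
\item as a map in $\cC$ followed by a map with $r$-injective totalisation, and
\item as a map in $\cC\cap\cW$ followed by a map which is surjective on $Z^t_{p,n}\tot$ for all $0\le t\le\min(s,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For twisted complexes, factor $\tot f$ by the small object argument, using all of $\mathcal I$ or only the cells (a), and apply Lemma \ref{resplit}.

For bicomplexes we apply the small object argument to the images of these cells under $L$. We must show that they lie in $\cC$, and in case (a) that they are anodyne. The bicomplex $LD^t_{p,n}$ is the direct sum of the $P_{j,n}$ for $0\le j\le p-t$ and, if $t>0$, of $M^t_{p-t,n-1}$. Its totalisation is a sum of discs with exponents $0$ and $t$, which settles (a).

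A pushout of $L$ of a cell (b) or (c) universally adjoins to a bicomplex $X$ an element $u=u_0+\dots+u_m$ with $du=z$, where $z=0$ or $z\in F_{m-s}\tot X$, respectively. The result has additional basis elements $u_0,\dots,u_m$ and $v_0,\dots,v_{m-1}$. Its differentials are given by \eqref{pushout}, with $v_m=z_m$ and with terms in negative columns omitted. Modulo $\tot X$, the elements $u_i$ and $du_i$ for $i<m$, together with $u$, form a filtered basis. So $\tot X$ is enlarged by $m$ cells (a) and one cell (b) or (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{monoidal}]
The preimage of a cofibrantly generated class under a colimit-preserving functor between locally presentable categories is cofibrantly generated \cite[Remark 3.8]{MaRo}. So $\cC=I\cof$ for a set $I$. By Lemma \ref{factor}(1) and the retract argument, $I\inj\subseteq\cW$.

Let $i\colon X\to Y$ be in $\cC\cap\cW$. Factor $\tot(i)$ through $\tot X\oplus N$, where $N$ is a sum of discs from $\mathcal I$, such that the second map has the RLP for the cells (a) in $\mathcal I$. That map is $r$-injective by Lemma \ref{lifting}(3), so $\tot(i)$ is a retract of $\tot X\to\tot X\oplus N$. Therefore $\tot(i)$ is a split injection whose cokernel has a contracting homotopy $h$ with $hF_p\subseteq F_{p+s}$. This property is stable under pushouts and under tensoring with any object. It implies being an $E^r$-equivalence, since $h$ restricts to a contraction of each $\Dec_w$. Hence $i\otimes Z$ is anodyne for all $Z\in\cA$. This proves the existence of the model structure, by Lemma \ref{recognition}(2), and also the monoid axiom.

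\bigskip
The unit $S_{0,0}$ is cofibrant. To see that $\cC$ is closed under pushout-products, it suffices to consider two cells in $\mathcal I$. Tensoring with a sphere takes cells to cells. Let $x$ and $x'$ generate discs $D$ and $D'$ with exponents $t\le t'$. Then $D\otimes D'$ is the direct sum of two discs with exponent $t$, generated by $x\otimes dx'$ and $x\otimes x'$. This deals with a cell (a) against a cell (a) or (c). The pushout-product of two cells (c) adjoins $x\otimes x'$, whose boundary has filtration lower by $s$, so it is a pushout of a cell (c). If one of two cofibrations is trivial, then so is their pushout-product, by the previous paragraph and two-out-of-three. Thus the model structure is monoidal.

\bigskip
For left properness, it suffices to check that an $E^r$-equivalence $A\to B$ of filtered complexes remains one after attaching a cell to $A$ and the corresponding cell to $B$. This is clear for (a) and (b). If $A'$ is obtained from $A$ by a cell (c) with generator $x$ at $[p,n]$, then $x\in Z^s_{p,n}(A')$. So
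\[0\to\Dec_wA\to\Dec_wA'\to\Dec_wS_{p,n}\to0\]
is exact, and the five lemma applies.

By Lemma \ref{factor}(2) and the retract argument, a fibration is surjective on $Z^s_{p,n}\tot$ for $p\ge s$. If $s=0$, the pullback-preserving functor $\Dec_w\tot$ therefore takes fibrations to surjections. If $s>0$, it lands in complexes concentrated in degrees $\ge\lceil-w/s\rceil$, and it takes fibrations to maps which are surjective above that degree. In both cases these are the fibrations of a right proper model category of chain complexes. Right properness follows by Lemma \ref{dec}.
\end{proof}

\begin{proposition}\label{equivalence}
For the model structures of Theorem \ref{monoidal}, the inclusion $\bcplx\subseteq\tcplx$ is the left adjoint of a strong symmetric monoidal Quillen equivalence.
\end{proposition}

\begin{proof}
The inclusion preserves colimits, tensor products, cofibrations and weak equivalences. It remains to invert it on homotopy categories. We use the left adjoint of totalisation, compare \cite{Bro2}. For a twisted complex $X$ with $A=\tot X$, define a bicomplex by
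\[(\Gamma X)_{[j,n]}=(A/F_{j-1}A)_n\oplus(A/F_jA)_{n+1},\qquad j\ge0.\]
We write the elements of the two summands as $[a]_j$ and $d_h[a]_{j+1}$, and set
\[d_h[a]_0=0,\qquad d_v[a]_j=[da]_j-d_h[a]_{j+1},\qquad d_vd_h[a]_{j+1}=-d_h[da]_{j+1}.\]
The $j$-th column is the homotopy fibre of the surjection $A/F_{j-1}A\to A/F_jA$. Hence the natural filtered chain map $\eta\colon A\to\tot\Gamma X$, $\eta(a)=\sum_j[a]_j$, is an $E^1$-equivalence. In particular $\Gamma$ preserves $\cW$.

If $X$ is a bicomplex, then $[a]_j\mapsto a_j$ defines a natural map $\Gamma X\to X$. Its totalisation is left inverse to $\eta$, so it is an $E^1$-equivalence. For general $X$, the mapping path complex of $\eta$, with differential
\[d(a,b,h)=(da,db,\eta a-b-dh),\]
is the totalisation of a twisted complex $PX$. The projections $X\leftarrow PX\to\Gamma X$ are natural $E^1$-equivalences in $\tcplx$. So $\Gamma$ induces the required inverse.
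\end{proof}

\begin{remark}\label{correction}
For $r=2$, the generating cofibrations of the Cartan--Eilenberg model structure \cite[Theorem 4.1]{MR} lie in $\cC$. The identity of $\bcplx$ is thus a Quillen equivalence from that model structure to ours.

Proposition 5.15 of \cite{MR}, in the February 2018 arXiv version, asserts that the total model structure constructed there on $\tcplx$ is monoidal. This is not the case. In that model structure the horizontal segment in columns $1$ and $0$ is cofibrant. Its tensor square has a horizontal segment $H$ in columns $2$ and $1$ as a direct summand. Let $\tilde H$ be the twisted complex freely generated by a vertical cycle $y$ in the bidegree of the generator of $H$. The projection $\tilde H\to H$ has kernel spanned by $d_2y$ and $d_1^2y=-d_0d_2y$, so it is a trivial fibration. It has no section, because $d_2y\ne0$. Hence $H$ is not cofibrant.

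One can repair this by taking as cofibrations all maps whose totalisation is a projective cofibration of chain complexes. This class is cofibrantly generated by \cite[Remark 3.8]{MaRo} and contains the generating cofibrations of \cite[Theorem 5.13]{MR}, so Lemma \ref{recognition}(2) applies. The pushout-product and monoid axioms are then inherited from chain complexes.
\end{remark}

\end{document}
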